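\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\vt}{\mathsf{VT}}
\newcommand{\Tab}{\mathsf{T}}

\title{Correcting Bursty/Localized Deletions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ye, Sun and Ge constructed $q$-ary codes of length $n$ that correct a burst of at most $t$ deletions, or a $t$-localized-deletion, with redundancy $\log n+(t-1)\log\log n+O(1)$, provided that $t<q$, or that $q$ is even and $t<2q$. Ye and Ge have since reached the optimal redundancy $\log n+O(1)$ for all fixed $q$ and $t$.

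We give a self-contained proof of the theorem, in its optimal form, in about one page. A local rule places well-separated markers in an arbitrary sequence. The code fixes the number of markers, the sum of their positions, and a table of parity checks of constant size, all modulo suitable integers. One argument covers both error models and every number of deletions. It needs no balance or density constraint, no probabilistic estimate and no auxiliary code. The construction also has a linear-time decoder and a linear-time systematic encoder.
\end{abstract}

\section{Introduction}\label{sec_intro}
When a symbol is deleted from a sequence, everything after it moves one place to the left, and the receiver is not told where this happened. Levenshtein \cite{Lev66} showed that the Varshamov--Tenengolts (VT) code \cite{VT65} repairs one such error in a binary sequence, and Tenengolts \cite{Ten84} treated larger alphabets. A redundancy of $\log n-O(1)$ is necessary for one deletion, and hence for the two models below. In both of them the alphabet size $q$ and the parameter $t$ are constants.

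The first model is a burst of at most $t$ consecutive deletions. Levenshtein \cite{Lev67} settled the case $q=t=2$, and Schoeny \textit{et al.} \cite{Schoeny17} gave binary codes for all $t$. Lenz and Polyanskii \cite{LP20} lowered the redundancy to $\log n+O(\log\log n)$. The coefficient of $\log\log n$ was then brought down to $8+o(1)$ for all $q$ \cite{SCQ24}, and to $t$ for even $q$ \cite{SLZG24}.

The second model is the $t$-localized-deletion, in which the deleted symbols lie in a window of length $t$ but need not be consecutive \cite{Schoeny17}. Bitar \textit{et al.} \cite{Bitar21} obtained redundancy $\log n+O((\log\log n)^2)$, and Sun \textit{et al.} \cite{SLZG24} obtained $\log n+2t\log\log n+O(1)$ for even $q$. Ye, Sun and Ge proved the following bound for both models.

\begin{theorem}[{\cite[Theorems IV.1 and V.1]{YSG25}}]\label{thm_source}
Fix $q,t\ge2$ such that $t<q$, or $q$ is even and $t<2q$. For all sufficiently large $n$, there are a $(\le t)$-burst-deletion correcting code and a $t$-localized-deletion correcting code, both $q$-ary and of length $n$, with redundancy at most $\log n+(t-1)\log\log n+O_{q,t}(1)$.
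\end{theorem}

Their codes are explicit up to a choice of residues, and are decoded in $O(n\log n)$ time. Ye and Ge \cite{YG26} later removed the $\log\log n$ term and the restriction on $(q,t)$, as a corollary of a theorem on substring edits.

The purpose of this paper is a simpler proof, which we obtain by using a different code. We give:
\begin{itemize}
\item one code, defined by three explicit checks, that corrects both kinds of error with redundancy $\log n+O_{q,t}(1)$ for all $q\ge2$ and $n\ge t\ge1$ (Theorem~\ref{thm_main}), which implies Theorem~\ref{thm_source};
\item a decoder for this code and a systematic encoder built on the same checks, each using $O(n)$ arithmetic operations.
\end{itemize}

\subsection{Comparison}
\subsubsection{the proof of Ye, Sun and Ge}
The argument in \cite{YSG25} locates the error within $O(\log n)$ positions and then corrects it there. It uses a separate decoder for one deletion, a count of locally balanced differential sequences by Hoeffding's inequality, a classification of ``good triples'' $(q,t,\epsilon)$, and one syndrome calculation for each error model. The correction itself is done by $t-1$ codes for errors in a known interval, taken from \cite{SLZG24}. None of these components appears below. We use one lemma, valid for every sequence, and then compare two confusable codewords at the first position where they differ.

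\subsubsection{optimal codes}
The bound $\log n+O_{q,t}(1)$ is due to Ye and Ge \cite{YG26}, and our contribution is only the short derivation. The same derivation gives their bound for all substring edits that change the length (Remark~\ref{rmk_edit}). We have had access to the statement of that result but not to its proof in \cite[Section VI]{YG26}, so we make no step-by-step comparison, and the two arguments may share ingredients. The optimal codes of \cite{YSG26} handle deletion and insertion bursts of one prescribed length, which allows symbols to be grouped into blocks of that length. Here one code has to serve all lengths up to $t$.

\subsubsection{borrowed ideas}
Imposing a counting check and a VT-type check on the occurrences of a pattern is the method of Lenz and Polyanskii \cite{LP20}. Our first two checks have the form used in \cite{SCQ24}, with markers in place of a fixed pattern. Lemma~\ref{lem_marker} is a variant of Krieger's marker lemma \cite{Krieger82} and of the synchronizing sets of Kempa and Kociumaka \cite{KK19}; for the selection of local maxima, see also \cite{BBG10}. Exploiting a VT check through the constant sign of partial sums is a standard device; see, e.g., \cite{SG24}. Our third check combines interleaved parity checks with the idea of hashing the segments between patterns \cite{BGZ18,SB21}. What makes the proof short is that, once the first two checks agree, a single cell of the third isolates the first difference between the two codewords.

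\medskip
Section~\ref{sec_pre} fixes notation and Section~\ref{sec_aux} constructs the markers. Section~\ref{sec_codes} proves the main theorem. Section~\ref{sec_alg} gives the algorithms, and Section~\ref{sec_conclusion} concludes.

\section{Preliminary}\label{sec_pre}
Let $q\ge2$ and $n\ge t\ge1$, and put $\Sigma_q=\{0,\ldots,q-1\}$. We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, which is empty if $a>b$, and $\bx_{[a,b]}$ for $x_a\cdots x_b$. \emph{Every finite sequence is extended by zeros in both directions}, so that $x_i$ is defined for all $i\in\mathbb{Z}$. Put $\Sum(\bx)=\sum_i x_i$ and $\vt(\bx)=\sum_i ix_i$. The substring $\bx_{[a,b]}$ has \emph{period} $p\ge1$ if $x_i=x_{i-p}$ for all $i\in[a+p,b]$. The \emph{redundancy} of a code $\cC\subseteq\Sigma_q^n$ is $\rho(\cC)=\log(q^n/|\cC|)$, with logarithms to base $2$.

A \emph{$(\le t)$-burst-deletion} removes at most $t$ consecutive symbols. A \emph{$t$-localized-deletion} removes some of the symbols of a substring of length $t$. A code \emph{corrects} a type of error if no sequence arises by such an error from two different codewords. An error that removes nothing is recognized from the length. Every other error of these two types is an instance of the following.

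\begin{definition}
Let $\bx\in\Sigma_q^n$ and $a\in[1,n-t+1]$. A sequence $\bz$ is a \emph{$t$-shortening} of $\bx$ at $a$ if it is obtained by replacing $\bx_{[a,a+t-1]}$ with an arbitrary $q$-ary sequence of length $t-d$, for some $d\in[1,t]$. In this case
\begin{equation}\label{eq_short}
x_i=z_i\quad\text{for } i<a,\qquad\qquad x_i=z_{i-d}\quad\text{for } i\ge a+t.
\end{equation}
\end{definition}

It therefore suffices to correct a $t$-shortening.

\section{Auxiliary Results}\label{sec_aux}
\subsection{confusable sequences}
Two confusable sequences agree at both ends, and between the two errors one is a shift of the other.

\begin{observation}\label{obs_pair}
Suppose that $\bz\in\Sigma_q^{n-d}$ is a $t$-shortening of $\bx\in\Sigma_q^n$ at $a$ and of $\bx'\in\Sigma_q^n$ at $a'\ge a$. Then
\begin{equation}\label{eq_pair}
x_i=x'_i\quad\text{for } i\notin[a,a'+t-1],\qquad\qquad x_i=x'_{i-d}\quad\text{for } i\in[a+t,a'-1].
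\end{equation}
\end{observation}
\begin{IEEEproof}
By \eqref{eq_short}, both sides equal $z_i$ if $i<a$, and both equal $z_{i-d}$ in the other cases.
\end{IEEEproof}

\subsection{markers}
We need markers that move with the sequence, lie farther apart than any shift $d$, and appear soon after two sequences part. Put
\[
R=tq^{2t+1},\qquad K=2R.
\]
For $i\in\mathbb{Z}$, let $v_i=0$ if $\bx_{[i-2t,i]}$ has a period $p\le t$. Otherwise let $v_i\in[1,q^{2t+1}-1]$ be this substring read as an integer in base $q$. Call $j$ a \emph{peak} if $v_j>v_k$ whenever $0<|k-j|\le t$, and call $i$ a \emph{marker} if $i-R$ is a peak. Let $\mm(\bx)=(m_i)_{i\in\mathbb{Z}}$ be the indicator sequence of the markers. A peak has $v_j>0$, so all markers of $\bx\in\Sigma_q^n$ lie in $[1,n+K]$.

\begin{lemma}\label{lem_marker}
The markers have the following properties.
\begin{enumerate}[$(i)$]
\item The bit $m_i$ is a function of $\bx_{[i-K+t,\,i-1]}$, and this function is the same for all $i$ and $\bx$.
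\item Any two markers of a sequence are more than $t$ apart.
\item If $\bx$ and $\bx'$ first differ at position $i$, then at least one of them has a marker in $[i+1,i+K]$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Whether $i-R$ is a peak is decided by $\bx_{[i-R-3t,\,i-R+t]}$. Since $R\ge4t$, this gives (i). Two peaks within distance $t$ would each have a larger value than the other, which gives (ii).

For (iii), suppose that $\bx_{[i-2t,i]}$ and $\bx'_{[i-2t,i]}$ had periods $p\le t$ and $p'\le t$, respectively. Their common part $\bx_{[i-2t,i-1]}$ would have both periods, so that
\[
x_i=x_{i-p}=x_{i-p-p'}=x_{i-p'}=x'_i,
\]
which is false. Hence $v_i>0$ in one of the two sequences, and we work in that one.

If $v_j=v_k>0$ and $0<|k-j|\le t$, then $\bx_{[j-2t,j]}=\bx_{[k-2t,k]}$ has period $|k-j|$, contrary to $v_j>0$. So from any $j$ that has $v_j>0$ and is not a peak, we can move by at most $t$ to a position of strictly larger value. Starting at $i$, we reach a peak $j$ in fewer than $q^{2t+1}$ moves. Then $|j-i|<R$, and the marker $j+R$ lies in $[i+1,i+K]$.
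\end{IEEEproof}

\section{Burst/Localized-Deletion Correcting Codes}\label{sec_codes}
Put $M=18K^2$. Given $\bx$, let $c_i=\sum_{j\le i}m_j$ be the number of markers up to position $i$. Form an $M\times M$ table $\Tab(\bx)$ over $\mathbb{Z}_q$ by adding each symbol $x_i$ into the cell $(i\bmod M,\ c_i\bmod M)$. That is,
\[
\Tab(\bx)_{r,s}=\sum_{i:\ (i,c_i)\equiv(r,s)\ (\mathrm{mod}\ M)}x_i\ \bmod q,\qquad r,s\in\mathbb{Z}_M .
\]

\begin{theorem}\label{thm_main}
Let $q\ge2$ and $n\ge t\ge1$. For any $\alpha\in\mathbb{Z}_M$, $\beta\in\mathbb{Z}_{Mn}$ and $\Gamma\in\mathbb{Z}_q^{M\times M}$, the code
\[
\cC=\left\{\bx\in\Sigma_q^n:\
\begin{array}{l}
\Sum(\mm(\bx))\equiv\alpha\pmod{M},\\
\vt(\mm(\bx))\equiv\beta\pmod{Mn},\\
\Tab(\bx)=\Gamma
\end{array}\right\}
\]
corrects a $t$-shortening. In particular, it corrects a $(\le t)$-burst-deletion and it corrects a $t$-localized-deletion. For some $\alpha$, $\beta$ and $\Gamma$,
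\[
\rho(\cC)\le\log n+2\log M+M^2\log q=\log n+O_{q,t}(1).
\]
\end{theorem}
\begin{IEEEproof}
The $M^2nq^{M^2}$ choices of $(\alpha,\beta,\Gamma)$ partition $\Sigma_q^n$, and the largest part satisfies the bound on $\rho(\cC)$.

Suppose that distinct $\bx,\bx'\in\cC$ have a common $t$-shortening. We may assume that \eqref{eq_pair} holds, with $1\le a\le a'\le n$ and $d\in[1,t]$. Primed quantities refer to $\bx'$. Put
\[
b=a'+K-1,\qquad I=[a,b],\qquad J=[a+K,a']\subseteq I.
\]
Then $|I\setminus J|<2K$, whether or not $J$ is empty. By \eqref{eq_pair} and Lemma~\ref{lem_marker}~(i),
\begin{equation}\label{eq_markers}
(x_i,m_i)=(x'_i,m'_i)\quad\text{for } i\notin I,\qquad\qquad m_i=m'_{i-d}\quad\text{for } i\in J.
\end{equation}
We study the difference $D_i=c'_i-c_i$, whose increments are $D_i-D_{i-1}=m'_i-m_i\in\{-1,0,1\}$.

\vspace{5pt}
\noindent\textbf{Step 1:} the two marker counts agree at all but boundedly many positions.

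Let $w_i=m'_{i-d+1}+\cdots+m'_i$. By Lemma~\ref{lem_marker}~(ii), $w_i\in\{0,1\}$. By \eqref{eq_markers},
\begin{equation}\label{eq_telescope}
D_i-D_{i-1}=m'_i-m'_{i-d}=w_i-w_{i-1}\qquad\text{for } i\in J.
\end{equation}
Thus $D-w$ is a constant integer on $J$, and so \emph{$D$ does not take both signs on $J$}. Moreover, the increments of $D$ vanish outside $I$, and those in $J$ telescope. Hence $|D_i|\le|I\setminus J|+1\le2K$ for all $i$.

For $i\ge b$ we have $D_i=\Sum(\mm')-\Sum(\mm)$, a multiple of $M>2K$. So $D_i=0$ for $i\ge b$, as well as for $i<a$. It follows that
\[
\sum_{i\in I}D_i=\sum_{j\in I}(b+1-j)(m'_j-m_j)=\vt(\mm)-\vt(\mm').
\]
This is a multiple of $Mn$ of absolute value at most $2K(n+K)<Mn$, so it is zero. Since $D$ does not take both signs on $J$, we get $\sum_{i\in J}|D_i|=\bigl|\sum_{i\in I\setminus J}D_i\bigr|$, and therefore
\begin{equation}\label{eq_area}
\sum_{i\in\mathbb{Z}}|D_i|\le2\sum_{i\in I\setminus J}|D_i|<8K^2.
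\end{equation}

\vspace{5pt}
\noindent\textbf{Step 2:} each of $\bx$ and $\bx'$ has fewer than $M$ markers in $I$.

If $i\in J$ and $m'_i=1$, then $m'_{i-d}=0$ by Lemma~\ref{lem_marker}~(ii), so $D_i-D_{i-1}=1$ by \eqref{eq_telescope}. The number of such $i$ is at most $2\sum_i|D_i|<16K^2$. Thus $\bx'$ has fewer than $16K^2+2K\le M$ markers in $I$. The sequence $\bx$ has equally many, because $D_{a-1}=D_b=0$.

\vspace{5pt}
\noindent\textbf{Step 3:} the table detects the first difference.

Let $i\in I$ be the first position with $x_i\ne x'_i$. By Lemma~\ref{lem_marker}~(i), $c_j=c'_j$ for all $j\le i$. The interval $[i+K,i+M]$ has more than $8K^2$ elements, so by \eqref{eq_area} it contains some $k$ with $c_k=c'_k$. This common value exceeds $c_i$ by Lemma~\ref{lem_marker}~(iii). As $c$ and $c'$ are nondecreasing, this and Step 2 give
\begin{equation}\label{eq_isolate}
c_j,\,c'_j\in[c_i+1,\,c_i+M-1]\qquad\text{for } j\in[i+M,b].
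\end{equation}

Consider the cell $(i\bmod M,\ c_i\bmod M)$ of the two tables. A position $j<i$ or $j>b$ contributes equally to both, since $(x_j,c_j)=(x'_j,c'_j)$. A position $j\in[i+1,b]$ contributes to neither: it falls in another row if $j<i+M$, and in another column otherwise, by \eqref{eq_isolate}. Position $i$ contributes $x_i$ to one table and $x'_i\ne x_i$ to the other. Hence $\Tab(\bx)\ne\Tab(\bx')$, a contradiction.
\end{IEEEproof}

\vspace{5pt}
This also completes the proof of Theorem~\ref{thm_source}.

\begin{remark}\label{rmk_edit}
The proof uses the error model only through \eqref{eq_pair}. Consider an edit that replaces a substring of length at most $\ell$ with a sequence of a different length, also at most $\ell$, and take $t=2\ell$. If the edit lowers the length, it is a $t$-shortening. If edits at $a\le a'$ turn $\bx$ and $\bx'$ into the same $\bz\in\Sigma_q^{n+d}$, where $d\in[1,\ell]$, then $\bx$ and $\bx'$ agree outside $[a,a'+t-1]$, and $x'_i=z_i=x_{i-d}$ for $i\in[a+t,a'-1]$. (Enlarging the edited substrings to length $\ell$ ensures $a'\le n$.) This is \eqref{eq_pair} with $\bx$ and $\bx'$ exchanged. So $\cC$ corrects every such edit, which recovers the bound of \cite{YG26} for edits of unequal lengths.
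\end{remark}

\section{Decoding and Encoding}\label{sec_alg}
In this section $q$ and $t$ are fixed, and time is measured in arithmetic operations on integers of $O(\log n)$ bits. The \emph{syndrome} of $\bx$ is the triple $(\alpha,\beta,\Gamma)$ of the code that contains it.

\subsection{Decoding}
\begin{proposition}\label{prop_decode}
Any $\bx\in\Sigma_q^n$ can be recovered in $O(n)$ time from its syndrome and a $t$-shortening $\bz$.
\end{proposition}
\begin{IEEEproof}
The length of $\bz$ gives $d$. The sequence $\bx$ is one of the at most $nq^t$ candidates $\bz_{[1,a-1]}\,\bu\,\bz_{[a+t-d,\,n-d]}$, where $a\in[1,n-t+1]$ and $\bu\in\Sigma_q^t$. By Theorem~\ref{thm_main}, every candidate with the given syndrome equals $\bx$. It remains to find the syndrome of a candidate in constant time.

In $O(n)$ time, compute the markers and marker counts of $\bz$, and store the contributions of every initial and every final segment of $[1,n+K]$ to the three checks of $\bz$. By \eqref{eq_short} and Lemma~\ref{lem_marker}~(i), the positions $i<a$ of a candidate contribute what they do in $\bz$. The $K$ positions in $[a,a+K-1]$ are evaluated directly. At each position $i\ge a+K$, the candidate has the symbol and marker bit that $\bz$ has at $i-d$, and the two marker counts differ by a constant $\Delta$, known from the direct evaluation. The contribution of these positions is obtained from the stored one for $[a+K-d,n+K]$: add $d$ times its number of markers to its VT sum, and shift its table cyclically by $(d,\Delta)$.
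\end{IEEEproof}

\subsection{Systematic Encoding}
The paper \cite{YSG25} also gives an algorithm for encoding into its balance constraint. No such step is needed here, because Proposition~\ref{prop_decode} applies to every sequence. We append the syndrome after a separator, a familiar layout that is also used in \cite{YSG26}.

\begin{proposition}
For $\bx\in\Sigma_q^n$, let $\bh$ be its syndrome written with $\lceil\log_q(M^2n)\rceil+M^2$ symbols of $\Sigma_q$. The encoder $\bx\mapsto\bx\,0^t1^t\,\bh$ has redundancy $\log n+O_{q,t}(1)$ and runs in $O(n)$ time. The message $\bx$ can be recovered in $O(n)$ time from any $t$-shortening $\bz$ of its codeword.
\end{proposition}
\begin{IEEEproof}
Only the last assertion needs proof. Suppose that the error occurs at $a$ and lowers the length by $d$. If $a\le n$ then $z_{n+t}=1$, and if $a>n+t$ then $z_{n+t}=0$.

So if $z_{n+t}=0$, then $a>n$ and $\bx=\bz_{[1,n]}$. Otherwise $a\le n+t$, and $\bh$ is intact at the end of $\bz$. In that case $\bz_{[1,n-d]}$ is a $t$-shortening of $\bx$ at $\min\{a,n-t+1\}$, and Proposition~\ref{prop_decode} applies.
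\end{IEEEproof}

\section{Conclusion}\label{sec_conclusion}
Three checks built on locally chosen markers correct a burst of at most $t$ deletions, or a $t$-localized-deletion, with redundancy $\log n+O_{q,t}(1)$. This gives a short proof of the theorem of \cite{YSG25} and of its sharpening in \cite{YG26}.

The constants were chosen to keep the proof short. The additive term $M^2\log q$ is exponential in $t$, so the code is of asymptotic interest only. It would be worthwhile to find an equally short argument whose additive term is polynomial in $t$.

\end{document}
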